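\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\df}{\operatorname{def}}

\title{An exact Erd\H os--S\'os theorem for trees\\ of small maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Erd\H os--S\'os theorem, an $n$-vertex graph that avoids a $k$-edge tree $T$ has at most $(k-1)n/2$ edges. We determine the exact maximum, for every $n$, when $\Delta(T)\le c\sqrt k$ for an absolute constant $c>0$. It equals $(k-1)n/2-r(k-r)/2$, where $r$ is the remainder of $n$ modulo $k$. The degree condition is best possible up to the value of $c$. We also prove a stability theorem for trees of small linear maximum degree, and lower the Erd\H os--Graham bound on multicolour Ramsey numbers for the trees covered by our formula.
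\end{abstract}

\section{Introduction}

Let $\ex(n,T)$ be the largest number of edges in an $n$-vertex graph with no copy of $T$. Throughout, $T$ is a tree with $k$ \emph{edges}. The following statement, conjectured in the early 1960s~\cite{Erd}, became a theorem in 2026.

\begin{theorem}[Erd\H os--S\'os theorem]\label{es}
Every $k$-edge tree $T$ satisfies $\ex(n,T)\le (k-1)n/2$ for all $n$.
\end{theorem}

Pokrovskiy~\cite{Pok} proved this for large trees of bounded degree, building on~\cite{BPS}, and Reed and Stein~\cite{RS,RSExt} proved it for all trees when $n$ is large and $k\ge\gamma n$. The full statement was proved by GPT-6 Astra, see~\cite{AB,RiS,Wood}.

Riordan and Scott~\cite{RiS} showed that, unless $T$ is a star, the bound is attained only by disjoint unions of copies of $K_k$. This leaves $\ex(n,T)$ undetermined when $k$ does not divide $n$. For $n=qk+r$ with $0\le r\le k$, disjoint cliques give the lower bound
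\[
f(n):=q\binom k2+\binom r2=\frac{(k-1)n}2-\frac{r(k-r)}2 .
\]
Faudree and Schelp~\cite{FS} and Kopylov~\cite{Kop} proved that $\ex(n,T)=f(n)$ if $T$ is a path. We show that the same holds for every tree whose degrees are not too large.

\begin{theorem}\label{main}
There is a $c>0$ such that every $k$-edge tree $T$ with $\Delta(T)\le c\sqrt k$ satisfies $\ex(n,T)=f(n)$ for all $n$.
\end{theorem}

This covers almost all labelled trees. In the dense range studied in~\cite{RS}, it improves Theorem~\ref{es} in the leading term. For instance, if $n=3k/2$, then the average degree needed to force $T$ drops from about $k$ to about $5k/6$.

The order $\sqrt k$ cannot be increased. Let $k$ be large and $j=\lfloor\sqrt k\rfloor-1$. There is a $k$-edge caterpillar $T$ with $\Delta(T)=\lceil k/j\rceil\le\sqrt k+4$ whose colour classes have sizes $j$ and $k+1-j$. The graph $K_{k-j,k-j}$ does not contain $T$, and it has
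\[
(k-j)^2=f(2k-2j)+k-j(j+1)>f(2k-2j)
\]
edges. Adding copies of $K_k$ gives such examples of arbitrarily large order.

One ingredient of the proof is a stability theorem, which allows much larger degrees. For trees of bounded degree, where $K_{k,k}$ does not arise, a result of this kind is due to Pokrovskiy~\cite{Pok}.

\begin{theorem}\label{stab}
For each $\eps>0$ there is a $\delta>0$ such that the following holds for every $k$-edge tree $T$ with $\Delta(T)\le\delta k$. Every $T$-free graph of average degree at least $(1-\delta)k$ has a subgraph obtained from $K_k$, $K_{k,k}$ or $K_{\lfloor k/2\rfloor,\lceil k/\eps\rceil}$ by deleting at most $\eps k$ vertices and at most $\eps k^2$ further edges.
\end{theorem}

Theorem~\ref{main} also has a consequence for the $\ell$-colour Ramsey number $R_\ell(T)$. As Erd\H os and Graham~\cite{EG} observed, Theorem~\ref{es} gives $R_\ell(T)\le \ell(k-1)+2$. For $N=\ell k-y$ with $0\le y<k$ one computes
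\[
N(N-1)-2\ell f(N)=(\ell-1)(\ell k-y-y^2).
\]
If this is positive, then some colour of any $\ell$-coloured $K_N$ has more than $f(N)$ edges. Taking $y=\lfloor\sqrt{\ell k}\rfloor-1$ gives the following.

\begin{corollary}
If $T$ is as in Theorem~\ref{main} and $2\le\ell\le k$, then $R_\ell(T)<\ell k-\sqrt{\ell k}+2$.
\end{corollary}

\subsection{Relation to the AI solution, and what remains open}

The permutation argument of GPT-6 Astra enters only through Lemma~\ref{leaf}. There we adapt it to obtain a sharper form of Theorem~\ref{es} that is valid for all trees. We do not determine $\ex(n,T)$ when $\Delta(T)>c\sqrt k$, and our $c$ is not explicit. It would be interesting to know whether disjoint unions of cliques and complete bipartite graphs are extremal whenever $\Delta(T)\le ck$.

\section{Overview of the proof}

We take a counterexample $G$ with as few vertices as possible. In $G$, every nonempty vertex set $U$ meets more than $f(|U|)$ edges, and our aim is to find a set that does not.

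\medskip\noindent\textbf{Finding an almost complete subgraph.}
In a dense host graph, regularity and linear programming duality show that second neighbourhoods have order at most about $k$, apart from vertices of degree at most about $k/2$ (Lemma~\ref{cover}). Theorem~\ref{stab} deals with sparse host graphs. Its proof first disposes of vertices of huge degree. A tree with few leaves is then routed out of any crowded region along its long paths. If the tree has many leaves, Lemma~\ref{leaf} makes the host graph almost regular.

\medskip\noindent\textbf{Using the almost complete subgraph.}
Such a subgraph has only $o(k)$ vertices too few to host $T$. Edges that leave it can be used to divert parts of $T$, so there are few of them (Section~\ref{sec:frames}). This yields the set $U$ when the subgraph is close to $K_{k/2,(1+\mu)k}$ (\textbf{Case 1}), to $K_{k,k}$ (\textbf{Case 2}) or to $K_k$ (\textbf{Case 3}). Otherwise $G$ is dense, and a count based on Lemma~\ref{cover} leads back to Case~1 (\textbf{Case 4}).

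\medskip
The combination of stability with an extremal analysis follows~\cite{BPS,Pok,RS,RSExt}. Packing a tree according to the ratio of its colour classes is an idea also found in~\cite{DPRS,Roz}.

\section{Preliminaries}

\subsection{Conventions}

We write $\Delta=\Delta(T)$ and $N^2(v)=N(N(v))$, and $e^+(U)$ is the number of edges meeting $U$. We work with sequences of counterexamples in which $k\to\infty$, and suppress the index. The symbols $o$, $O$, $\Omega$ refer to this sequence, and errors are uniform over the vertices concerned. We pass to subsequences freely, so a nonnegative quantity is, for example, either $o(k)$ or $\Omega(k)$. Immaterial roundings are omitted.

A \emph{near-copy} of a graph is obtained from it by deleting $o(k)$ vertices and $o(k^2)$ edges. For the graphs in Theorem~\ref{stab}, we can discard $o(k)$ more vertices so that each vertex misses only $o(k)$ edges.

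Two sets $U,U'$ of size $(1+o(1))k$, not necessarily disjoint, form a \emph{full pair} if all but $o(k^2)$ pairs in $U\times U'$ are adjacent. Then $U\cup U'$ spans a graph of average degree at least $(1-o(1))k$. If all degrees are at most $(1+o(1))k$, then $|U\cap U'|$ is $o(k)$ or $(1-o(1))k$, since a typical vertex of $U\cap U'$ has about $|U\cup U'|$ neighbours. In that case a full pair gives a near-copy of $K_{k,k}$ or $K_k$.

\begin{fact}\label{basic}\
\begin{enumerate}[(i)]
\item A graph of average degree $d$ has a subgraph in which $e^+(U)\ge d|U|/2$ for all $U$.
\item A bipartite graph with sides $Y,Z$ and more than $a|Y|+b|Z|$ edges has a nonempty subgraph with degrees above $a$ in $Y$ and above $b$ in $Z$.
\item If all degrees of $J$ lie in $[3\theta k,\Lambda k]$ and $|U|\le k+1$, then $J-U$ has a (possibly empty) subgraph of minimum degree at least $\theta k$ that omits at most $3\Lambda k/\theta$ vertices of $J$.
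\end{enumerate}
\end{fact}

\begin{proof}
For (i), take a subgraph of maximum average degree. For (ii) and (iii), delete vertices of too small degree one by one. If $D$ is the set deleted from $J-U$ in (iii), then $3\theta k|D|\le\sum_{v\in D}d(v)\le2\theta k|D|+\Lambda k|U|$.
\end{proof}

We use Chebyshev's inequality, Chernoff's bound and the following two standard tools (see~\cite{AS,McD}). By the local lemma, events of probability at most $p$, each mutually independent of all but $D$ others, can be avoided simultaneously if $ep(D+1)\le1$. By McDiarmid's inequality, a function of independent variables that changes by at most $c_i$ with the $i$th variable deviates from its mean by $a$ or more with probability at most $2\exp(-2a^2/\sum c_i^2)$.

\subsection{Partitioning the tree}

\begin{lemma}[\cite{LKS}, see also {\cite[Section 3.1]{RS}}]\label{cut}
For each $\beta>0$, every tree $T$ has a set $S$ of at most $20/\beta^2$ vertices such that each component of $T-S$ has at most $\beta|T|$ vertices and at most two neighbours in $S$. If it has two, they are at distance at least six.
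\end{lemma}

A \emph{limb at $x$} is a subtree consisting of $x$ and some (possibly none) of the components of $T-x$. For fixed $0<\rho<1/3$ and large $k$ there is a limb with between $\rho k$ and $3\rho k$ vertices. To find it, root $T$, take a lowest vertex $x$ with at least $\rho k$ descendants, and add the components below $x$ one at a time.

A path is \emph{bare} if all its vertices have degree two in $T$. Suppose a tree of order $O(k)$ has $o(k)$ leaves. Then its colour classes differ in size by $o(k)$, and for each fixed $L$, all but $o(k)$ of its vertices are covered by disjoint bare paths on $L$ vertices.

\subsection{Vertices of large degree}

The next lemma contains Theorem~\ref{es}. Its proof adapts that of GPT-6 Astra~\cite{AB,RiS,Wood}. Attwa~\cite[Lemma 6]{Att} proved the inequality with $1$ in place of $\ell-1$.

\begin{lemma}\label{leaf}
Let $T$ have $k\ge2$ edges and $\ell$ leaves. If $G$ is a $T$-free graph with $n$ vertices, $h$ of which have degree at least $k$, then $2e(G)\le(k-1)n-(\ell-1)h$.
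\end{lemma}

\begin{proof}
Let $F$ be a rooted tree with at least one edge and with $\ell(F)$ non-root leaves. Say that $S\subseteq V(G)\setminus\{v\}$ \emph{supports $F$ at $v$} if $F$ embeds in $G[S\cup\{v\}]$ with its root at $v$, where we may leave out any non-root leaf whose parent is mapped to a vertex of degree at least $k$. Order $V(G)\setminus\{v\}$ uniformly at random. Let $t_F(v)$ be the expected number of neighbours $u$ of $v$ such that the set preceding $u$ does not support $F$ at $v$. We prove by induction that
\begin{equation}\label{tF}
\sum_v t_F(v)\le e(F)n-\ell(F)h.
\end{equation}
If $F$ is an edge, then $t_F(v)\le1$, and $t_F(v)=0$ when $d(v)\ge k$.

Suppose $F$ is the union of smaller trees $F_1,F_2$ that share only the root. We show that $t_F(v)\le t_{F_1}(v)+t_{F_2}(v)$. This is clear if no set supports $F_1$ at $v$. Otherwise, let $R$ be the shortest initial segment of the order that supports $F_1$. The neighbours in $R$ are counted by $t_{F_1}(v)$. If a later neighbour $u$ is counted by $t_F(v)$, then the order has the form $RXuY$, where $X$ does not support $F_2$. So $u$ is counted by $t_{F_2}(v)$ in the order $XuRY$. This map on pairs (order, neighbour) is injective, because $R$ is the shortest segment directly after $u$ that supports $F_1$.

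Now suppose $F$ is obtained from $F'$ by attaching a new root to the root of $F'$. In each order of $V(G)\setminus\{u\}$, at most one neighbour $v$ of $u$ has the property that its set $S$ of predecessors does not support $F$ at $u$, while $S\cup\{v\}$ does. For any other $v$ counted by $t_F(u)$, the set $S$ does not support $F'$ at $v$. Moreover, $S$ is distributed like the set preceding $u$ in a random order of $V(G)\setminus\{v\}$. Hence $\sum_ut_F(u)\le n+\sum_vt_{F'}(v)$, which completes the proof of~\eqref{tF}.

Finally, let $F$ be $T$ minus a leaf, rooted at the neighbour of that leaf. Leaves that were left out can be added greedily at the end. As $G$ is $T$-free, it follows that $t_F(v)=d(v)$ for all $v$, and~\eqref{tF} gives the lemma.
\end{proof}

\subsection{Regularity}

We use Szemer\'edi's regularity lemma (see~\cite{KSSS}) in the following form. For each $\eta>0$, every large graph $H$ can be partitioned into at most $\eta|H|$ exceptional vertices and $M$ clusters of a common size $m$, where $1/\eta\le M=O_\eta(1)$, so that all but $\eta M^2$ pairs of clusters are $\eta$-regular. If $(V,W)$ is $\eta$-regular of density at least $d\ge2\eta$, and $W'\subseteq W$ has more than $\eta m$ vertices, then all but $\eta m$ vertices of $V$ have at least $d|W'|/2$ neighbours in $W'$.

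\begin{lemma}\label{cover}
Fix $C$ and $0<\eps<1$. Let $\Delta=o(k)$, and let $H$ be a $T$-free graph with at most $Ck$ vertices. For large $k$, one can delete at most $\eps k^2$ edges from $H$ so that the following holds in the remaining graph. For every ordered pair $v,v'$ of adjacent vertices, there are sets $X\subseteq Y$ with $|X|+|Y|\le(1+\eps)k$ such that
\begin{enumerate}[(i)]
\item every edge $wz$ with $w\in N^2(v)$ and $z\in N^2(v')$ has $w\in Y$ or $z\in X$;
\item if $\Delta=o(\sqrt k)$, then every edge $wz$ with $w\in N^2(v)$ has $w\in Y$ or $z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|H|\ge k$. Apply the regularity lemma with $\eta\ll d\ll\eps/C$. Call two clusters adjacent if they form a regular pair of density at least $d$, and delete all edges that do not join adjacent clusters. In each cluster $U$ fix a subset $U^*$ of size $\eps m/10$.

The \emph{list} of a vertex consists of the clusters $U$ adjacent to its own for which it has at least $d|U^*|/2$ neighbours in $U^*$. Delete all edges from a vertex to clusters outside its list. The \emph{type} of a vertex is its cluster together with its list. There are boundedly many types. So we can fix $\xi>0$ and delete the edges between any two types that span fewer than $\xi k^2$ edges, having deleted at most $\eps k^2$ edges in total.

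Let $vv'$ be a remaining edge. Call an ordered pair $(W,Z)$ of adjacent clusters \emph{admissible} if $W$ is adjacent to a cluster $U_W$ in the list of $v$, and $Z$ is adjacent to a cluster $U'_Z$ in the list of $v'$. If $\Delta=o(\sqrt k)$, we drop the condition on $Z$. Every edge $wz$ as in (i), respectively (ii), lies in an admissible pair.

Let $A,B$ be the colour classes of $T$, with $\alpha:=|B|/(k+1)\ge1/2$. Consider weights $x(W,Z)\ge0$ on the admissible pairs such that each cluster $V$ satisfies
\[
\alpha\sum_Zx(V,Z)+(1-\alpha)\sum_Wx(W,V)\le m .
\]
We claim that their total is at most $(1+\eps)k$.

Suppose not. Take $S$ from Lemma~\ref{cut}, with $\beta$ fixed and small in terms of all previous constants. If $\Delta=o(\sqrt k)$, add to $S$ all neighbours of $S\cap A$, so that no component of $T-S$ is adjacent to $S\cap A$. In either case $|S\cup N(S)|=o(k)$, and each component has at most two neighbours in $S$, at distance at least four. The types of $v$ and $v'$ span a bipartite subgraph of minimum degree $\Omega(k)$. Embed $T[S]$ in it by a map $\varphi$, with $S\cap B$ in the type of $v$.

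Assign each component of $T-S$ independently to an admissible pair $(W,Z)$, with probability proportional to $x(W,Z)$. Charge its vertices in $B$ to $W$ and its vertices in $A$ to $Z$. The charge of a cluster has mean at most $(1-\eps/2+o(1))m$ and variance at most $\beta(k+1)^2$. So some assignment charges at most $(1-\eps/3)m$ to every cluster.

We embed the components one by one in $H$. In a component assigned to $(W,Z)$, each vertex receives a target set of currently unused vertices.
\begin{itemize}
\item A neighbour of $s\in S\cap B$ has its target in $N(\varphi(s))\cap U_W^*$.
\item A neighbour of $s\in S\cap A$ has its target in $N(\varphi(s))\cap (U'_Z)^*$.
\item The other vertices of $B$ and $A$ have their targets in $W\setminus W^*$ and $Z\setminus Z^*$, respectively.
\end{itemize}
Each target set has at least $d\eps m/30$ vertices, and adjacent vertices have their targets in adjacent clusters. Root the component. Map each vertex to a neighbour of its parent's image that lies in its target set and sees at least a $d/2$ fraction of each of the at most three target sets of its children. There are at least $d^2\eps m/60-3\eta m-\beta(k+1)>0$ choices. So $T\subseteq H$, and this contradiction proves the claim.

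By linear programming duality there are $\lambda(V)\ge0$ with $m\sum_V\lambda(V)\le(1+\eps)k$ and $\alpha\lambda(W)+(1-\alpha)\lambda(Z)\ge1$ for all admissible pairs. Give each vertex the value of its cluster, and each exceptional vertex the value $0$. For $\theta\in(0,1)$ let $X=\{\lambda\ge1+\theta\}$ and $Y=\{\lambda>1-\theta\}$. For uniformly random $\theta$, the mean of $|X|+|Y|$ is at most $(1+\eps)k$, so some $\theta$ achieves this bound. Since $\alpha\ge1/2$, in an admissible pair $\lambda(W)\le1-\theta$ forces $\lambda(Z)\ge1+\theta$.
\end{proof}

\subsection{Embedding into a frame}\label{sec:frames}

In this subsection $\Delta=o(\sqrt k)$. Fix $0<\zeta\le10^{-6}$ and set $\rho=\zeta/20$.

\begin{definition}
A \emph{frame} in $G$ consists of sets $P_0\subseteq P$ and $Q_0\subseteq Q$ of size at most $3k$, and a labelling $A,B$ of the colour classes of $T$, such that the following hold.
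\begin{enumerate}[(a)]
\item Each vertex of $P_0$ is adjacent to all but $o(k)$ vertices of $Q_0$, and vice versa. Also $|P_0|\ge(1-o(1))k$ and $|Q\setminus Q_0|=o(k)$.
\item Each vertex of $P$ has at least $\zeta k/2$ neighbours in $Q_0$, and each vertex of $Q$ has at least $\zeta k/2$ neighbours in $P_0$.
\item Either $P=Q$ and $P_0=Q_0$, and we set $B^*=V(T)$; or $P\cap Q=\emptyset$ and $|B|\ge(1/2-o(1))k$, and we set $B^*=B$.
\item The \emph{shortfall} $s:=|B^*|-|Q|$ is at most $o(k)$.
\end{enumerate}
A vertex of $P$ is \emph{strong} if it is adjacent to at least three quarters of $Q_0$.
\end{definition}

An embedding $\varphi$ of a subtree $F\subseteq T$ \emph{saves} $|B^*\cap F|-|Q\cap\varphi(F)|$ vertices. Thus an embedding that maps $A$ to $P$ and $B$ to $Q$ saves nothing.

\begin{lemma}\label{complete}
Let $T_1$ be a limb at $x$ with at most $3\rho k$ vertices. Let $\varphi$ be an embedding of $T_1$ with $\varphi(x)\in P$ if $x\in A$, and $\varphi(x)\in Q$ if $x\in B$. If $\varphi$ saves at least $s$ vertices, then $T\subseteq G$. In particular, $s\ge1$ if $G$ is $T$-free.
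\end{lemma}

\begin{proof}
If $P=Q$, relabel so that $|B|\ge|A|$. Root $T$ at $x$. By assumption, $Q$ has at least $|B^*\setminus T_1|$ unused vertices. At most $k/6$ vertices of $B$ have degree six or more, and $\Delta^2=o(k)$. So there is a set $I\subseteq B\setminus T_1$ of $k/4$ vertices of degree at most five, all at distance at least three from $x$.

Embed the remaining children of $x$ in $P_0$ or $Q_0$, according to their class. Let $\gamma=\zeta/10^5$, and fix $I_1\subseteq I$ of size $\gamma k$. By random sampling, there is a set $R$ of at most $k/100$ unused vertices of $P_0$ in which each vertex of $Q$ has at least $20\gamma k$ neighbours.

Embed the rest of $T-I$ from the root downwards. Vertices of $N(I_1)$ go to $R$, the other vertices of $A$ go to $P_0\setminus R$, and those of $B$ go to $Q_0\setminus R$. Each image is chosen uniformly among the unused vertices of this set that are adjacent to the image of the parent. There is no adjacency constraint if the parent is in $I$. At all times $Q_0$ has at least $|I|-o(k)$ unused vertices, and at most $5\gamma k$ vertices of $R$ are used. So there are always $\Omega(k)$ choices.

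Say that $w\in Q$ \emph{suits} $z\in I$ if $w$ is adjacent to the images of all neighbours of $z$. If $w\in Q_0$, then, given the past, each vertex of $N(I)$ lands in $N(w)$ with probability $1-o(1)$. If $w\in Q\setminus Q_0$, then each vertex of $N(I_1)$ does so with probability $\Omega(1)$. In both cases these events dominate independent trials. The trial for $y$ affects at most $d_T(y)$ vertices of $I$, and $\sum_yd_T(y)^2\le2k\Delta=o(k^{3/2})$. Apply McDiarmid's inequality with deviation $k^{0.9}$, and a union bound. We obtain an outcome in which each $w\in Q_0$ suits all but $o(k)$ vertices of $I$, and each $w\in Q\setminus Q_0$ suits $\Omega(k)$ of them.

Choose $|I|$ unused vertices of $Q$. By (a), each $z\in I$ is suited by all but $o(k)$ of them. Match the $o(k)$ chosen vertices outside $Q_0$ greedily to $I$, and the others by Hall's theorem.
\end{proof}

A \emph{detour} is a path with strong ends that either has the form $yzy'$ with $z\notin Q$, or, if $P\ne Q$, has five vertices of which only the middle one is in $Q$. Mapping a bare path with both ends in $A$ onto a detour saves one vertex.

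\begin{lemma}\label{detour}
Let $G$ be a $T$-free graph with a frame, and let $T_1$ be a limb at $x$ with between $\rho k$ and $3\rho k$ vertices.
\begin{enumerate}[(a)]
\item Suppose $T_1$ has $\Omega(k)$ leaves in $B$. Let $J$ be a set of edges, each joining a strong vertex to a vertex outside $Q$. Then we cannot have both $|J|=\Omega(ks)$ and $|J|\ge8s\Delta(J)$.
\item If $T_1$ has $o(k)$ leaves, then $G$ does not contain $2s$ disjoint detours.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose otherwise, and root $T_1$ at $x$. We first choose disjoint subtrees $F_i$ of $T_1-x$, and disjoint copies of them in $G$, which together save $2s$ vertices.

In (b), the $F_i$ are pairwise nonadjacent bare paths with ends in $A$, and their copies are the detours.

In (a), deleting any $4s$ vertices leaves half of $J$. So after any such deletion, some strong vertex still has at least $\gamma s$ edges of $J$ to vertices outside $Q$, for a fixed $\gamma>0$. Let $m_y$ be the number of leaf children of $y\in (A\cap T_1)\setminus\{x\}$. Then
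\[
\sum_y\min\{m_y,\lceil\gamma s\rceil\}\ge\Omega(k)\min\{1,\gamma s/\Delta\}>2s .
\]
Hence we can greedily choose stars $F_i$, each consisting of some $y$ and some of its leaf children, with $2s$ leaves in total, together with disjoint copies in $J$ that have strong centres and leaves outside $Q$.

Now embed $T_1$ from $x$ downwards. Map each vertex uniformly to an unused vertex of $P_0$ or $Q_0$, according to its class, that is adjacent to the image of its parent and lies in none of the copies. There is one exception: on reaching the top vertex of $F_i$, we use the copy of $F_i$ if its top vertex is adjacent to the image of the parent. That image is uniform on a set of at least $0.7|Q_0|$ vertices of $Q_0$, and the top vertex of the copy is strong. So each copy is used with probability at least $1/2$. Some outcome saves at least $s$ vertices, contradicting Lemma~\ref{complete}.
\end{proof}

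\section{The proof of Theorem~\ref{stab}}

If the theorem fails, then for some fixed $C$ there is a sequence of trees with $\Delta=o(k)$, and of $T$-free graphs $H$ of average degree at least $(1-o(1))k$, such that no subsequence contains near-copies of $K_k$, $K_{k,k}$ or $K_{k/2,Ck}$. By Fact~\ref{basic}(i) we may assume $\delta(H)\ge(1/2-o(1))k$. Let $N=|H|$. Theorem~\ref{es} gives $e(H)\le kN/2$.

\subsection{Preparing $H$}

\begin{claim}\label{nodense}
There is an $\eps\in(0,1/10)$ such that for each fixed $C'$ and large $k$, no subgraph of $H$ on at most $C'k$ vertices has average degree at least $(1-4\eps)k$.
\end{claim}

\begin{proof}
Suppose not. Apply Lemma~\ref{cover} to such subgraphs, letting $\eps\to0$ along a subsequence. We obtain a subgraph $H'$ of average degree at least $(1-o(1))k$ that satisfies Lemma~\ref{cover}(i) with $|X|+|Y|\le k'=(1+o(1))k$. This property passes to subgraphs, so we may assume $\delta(H')\ge(1/2-o(1))k$.

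For an edge $vv'$, each $w\in N(v')\setminus Y$ has all its neighbours in $X$, and $|X|\le k'/2$. If $d(v')\ge(C+2)k$, this gives a near-copy of $K_{k/2,Ck}$. So all degrees in $H'$ are below $(C+2)k$.

Let $H''$ be induced by the vertices of degree above $k'/2$. By the same observation, the $H''$-neighbours of $v'$ lie in $Y$, so $\Delta(H'')\le k'$. We have $e(H')\le(C+2)k|H''|+k'|H'|/4$, and hence $|H''|=\Omega(|H'|)$. Deleting the other vertices costs at most $k'/2$ edges each, so $H''$ has average degree $(1-o(1))k$.

Thus $H''$ has a vertex $v$ such that $v$ and all but $o(k)$ of its neighbours have degree $(1-o(1))k$ in $H''$. Let $v'$ be one of these neighbours. Then $|Y|\ge(1-o(1))k$, so $|X|=o(k)$. Every $z\in N(v)\setminus X$ has all its neighbours in $Y$. This gives a full pair in $H''$, a contradiction.
\end{proof}

\begin{claim}\label{nohub}
For each $\eps'>0$ there is a constant $\Lambda$ such that, for large $k$, at most $\eps'kN$ edges meet vertices of degree above $\Lambda k$.
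\end{claim}

\begin{proof}
We may assume that for each integer $\Lambda$ the number of these edges is $(b_\Lambda+o(1))kN$. Suppose that $b_\Lambda$ decreases to some $b>0$. Let $\Lambda\to\infty$ slowly, let $Y$ consist of the vertices of degree at most $\Lambda k$, and let $Z$ consist of those of degree above $\Lambda^2k$. Then $|Z|\le N/\Lambda^2$. The complement of $Y$ has $o(N)$ vertices, so it spans $o(kN)$ edges by Theorem~\ref{es}. Hence $e(Y,Z)=(b+o(1))kN$, and only $o(kN)$ edges meet vertices outside $Y\cup Z$. Let $Y_1$ consist of the vertices of $Y$ with at least $bk/2$ neighbours in $Z$. Theorem~\ref{es}, applied to $H[Y_1\cup Z]$, gives $|Y_1|=\Omega(N)$.

First suppose that all but $o(N)$ vertices of $Y_1$ have $o(k)$ neighbours in $Y$. Then $e(Y_1,Z)\ge(1/2-o(1))k|Y_1|$. By Fact~\ref{basic}(ii), there is a bipartite subgraph with degrees at least $(1/2-o(1))k$ in $Y_1$ and at least $(C+2)k$ in $Z$. Try to embed $T$ greedily in it, with the root and the smaller colour class in $Z$. Use a vertex of $Y_1$ only if it has $\Delta$ unused neighbours, and then embed its children at once. When this fails, there are $Ck$ vertices that each have $(1/2-o(1))k$ neighbours among the at most $(k+1)/2$ used vertices of $Z$. This is a near-copy of $K_{k/2,Ck}$.

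So $\Omega(N)$ vertices of $Y_1$ have $\Omega(k)$ neighbours in $Y$. A random bipartition gives a fixed $\gamma\in(0,1/8)$ and disjoint sets $Y_2\subseteq Y_1$ and $Y_3\subseteq Y$ such that $|Y_2|\ge\gamma N$ and each vertex of $Y_2$ has at least $\gamma k$ neighbours in each of $Y_3$ and $Z$. Let $\theta=\gamma^3/3$. As long as possible, delete
\begin{itemize}
\item vertices of $Z$ with fewer than $4\Lambda k/\theta$ neighbours in $Y_2$,
\item vertices of $Y_3$ with fewer than $3\theta k$ neighbours in $Y_2$, and
\item vertices of $Y_2$ with fewer than $\gamma k/2$ neighbours in $Y_3$ or in $Z$.
\end{itemize}
The first two rules remove at most $2\gamma^3kN$ edges at $Y_2$. So the third removes at most $4\gamma^2N<\gamma N$ vertices, and the three sets remain nonempty. Let $J$ be the remaining bipartite graph between $Y_2$ and $Y_3$.

Apply Lemma~\ref{cut}, and replace the cut vertices of one colour class by their neighbours. We obtain a set $S$ of $o(k)$ vertices in one colour class such that the components of $T-S$ have at most $\theta k$ vertices. Embed $T$ downwards from a root in $S$, with $S$ in $Z$ and the other colour class in $Y_2$. To embed a component, apply Fact~\ref{basic}(iii) to $J$ and the used set. The image of the parent of the component has a neighbour in $Y_2$ that lies in the resulting subgraph, and we embed the component greedily there. Vertices of $S$ can always be placed, as $|S|<\gamma k/2$. So $T\subseteq H$, a contradiction.
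\end{proof}

\subsection{The embedding if $T$ has $o(k)$ leaves}

Take $\eps$ from Claim~\ref{nodense}. By Claim~\ref{nohub} and Fact~\ref{basic}(i), there are a constant $\Lambda$ and a subgraph $H_1$ with $\Delta(H_1)\le\Lambda k$ in which $e^+(W)\ge(1-2\eps)k|W|/2$ for all $W$. Thus $\delta(H_1)\ge k/3$. By Claim~\ref{nodense}, at least $\eps k|W|$ edges of $H_1$ leave each set $W$ of size $O(k)$.

Let $\theta=\eps/(100\Lambda)$. Sample the vertices with probability $\eps/(8\Lambda)$. By the local lemma, there is a set $M$ in which each vertex of $H_1$ has between $3\theta k$ and $\eps k/4$ neighbours.

Given a set of at most $k+1$ used vertices, let $M'$ be the subgraph of $H_1[M]$ provided by Fact~\ref{basic}(iii). Let $W_0$ be the set of vertices with fewer than $\theta k$ neighbours in $M'$. Each of them has $2\theta k$ neighbours in $M\setminus M'$, so $|W_0|\le2\Lambda^2k/\theta^2$. Let $W_{i+1}$ consist of the vertices of $W_i$ with fewer than $\eps k/2$ neighbours outside $W_i$. Then $|W_{i+1}|\le(1-\eps/(2\Lambda))|W_i|$, and $W_{i+1}=\emptyset$ if $|W_i|\le k/6$. So $W_L=\emptyset$ for a constant $L=L(\eps,\Lambda)$.

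Root $T$, and cover all but $o(k)$ of its vertices by disjoint bare paths on $10L/\eps$ vertices that avoid the root. Embed $T$ downwards, mapping the uncovered vertices to unused vertices outside $M$. On reaching one of the paths, define $M'$ and the $W_i$ for the current used set. While the current image is in some $W_i\setminus W_{i+1}$, step to an unused neighbour outside $W_i\cup M$. After at most $L$ steps we are outside $W_0$, and we embed the rest of the path greedily in $M'$.

In total, at most $\eps k/10+o(k)<\eps k/4$ vertices outside $M$ are used. So every step is possible, and $T\subseteq H$, a contradiction.

\subsection{The embedding if $T$ has $\Omega(k)$ leaves}

Say $T$ has at least $\alpha k$ leaves. By Lemma~\ref{leaf}, only $o(N)$ vertices of $H$ have degree at least $k$. By Claim~\ref{nohub}, they meet $o(kN)$ edges. Delete them to obtain $H_1$. Then $\Delta(H_1)<k$, and all but $o(N)$ vertices of $H_1$ have degree $(1-o(1))k$. Call these vertices \emph{good}.

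As $H_1$ has no full pair, there is a fixed small $\eta>0$ such that for every vertex $q$,
\begin{equation}\label{diverse}
\text{fewer than $(1-4\eta)k$ vertices have at least $(1-4\eta)k$ neighbours in $N(q)$.}
\end{equation}
Fix $\gamma\ll\alpha\eta^2$. Start with $V_0=V_1=V_2=V(H_1)$, and as long as possible delete
\begin{enumerate}[(1)]
\item from $V_2$ a vertex with fewer than $\gamma k$ neighbours in $V_1$,
\item from $V_1$ a vertex with fewer than $(1-\eta)k$ neighbours in $V_2$,
\item from $V_1$ a vertex with fewer than $\gamma k$ neighbours in $V_0$,
\item from $V_0$ a vertex with fewer than $(1-\eta)k$ neighbours in $V_1$.
\end{enumerate}
Let $n_i$ be the number of deletions by rule $(i)$. A good vertex deleted by (2) or (4) has lost at least $\eta k/2$ neighbours, and one deleted by (1) or (3) has lost at least $k/2$. So, up to errors of $o(N)$,
\[
n_2\le2\gamma N/\eta,\qquad n_4\le2(n_2+\gamma N)/\eta,\qquad n_3\le2n_4,\qquad n_1\le2(n_2+n_3).
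\]
Hence all $n_i$ are $O(\gamma N/\eta^2)$. By~\eqref{diverse}, for each $q$, every vertex of $V_0$ has at least $3\eta k$ neighbours in $V_1$ that are \emph{$q$-diverse}, meaning that they have at least $3\eta k$ neighbours in $V_2\setminus N(q)$.

Let $p=\alpha/100$. For a vertex $v$, consider the sets $N(v)\cap V_i$, the sets $N(v)\cap V_2\setminus N(q)$, and the sets of $q$-diverse neighbours of $v$ in $V_1$. There are $O(k^3)$ of them for each $v$. By the local lemma, there is a set $R$ that contains at least a $p/2$ fraction of every such set of size at least $\gamma k$, and at most $2pk$ neighbours of any vertex.

Let $T_0$ be a limb at some $x$ with between $\beta k$ and $3\beta k$ vertices, where $\beta=p\gamma/100$. Let $L$ be the set of leaves of $T$ outside $T_0$. The tree $T-(T_0-x)-L$ has at most $(1-\alpha/2)k$ edges. The good vertices of $(V_0\cap V_1\cap V_2)\setminus R$ span a graph of average degree at least $(1-\alpha/4)k$. So by Theorem~\ref{es} we can embed this tree there.

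Next embed $T_0-x$ downwards in $R$, with successive levels in $\dots,V_0,V_1,V_2,V_1,V_0,\dots$, choosing each image uniformly among the available vertices. Choose the phase of this pattern so that at least a quarter of the vertices of depth at least two are assigned to $V_2$. For each $q$, each of these vertices lands outside $N(q)$ with probability at least $(\eta/2)^2$, since its parent is mapped to a $q$-diverse vertex with probability at least $\eta/2$. So, with probability $\Omega(1)$, the image of $T_0$ contains $\Omega(k)$ non-neighbours of $q$.

Hence, in some outcome, $\Omega(k)$ leaves of $L$ have a parent whose image has $\Omega(k)$ used non-neighbours. Embed $L$ greedily, with these leaves last. All the parents are mapped to good vertices, and at each step at most $k-\Omega(k)$ neighbours of the relevant image are used. So $T\subseteq H$. This contradiction proves Theorem~\ref{stab}.\qed

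\section{The proof of Theorem~\ref{main}}

\subsection{Choosing a counterexample $G$}

If the theorem fails for every $c$, there is a sequence of trees with $\Delta=o(\sqrt k)$ and of $T$-free graphs $G$ with $e(G)>f(n)$, where $n=|G|$. Choose each $G$ with $n$ minimal. Note that $f(n)$ is the largest number of edges in an $n$-vertex graph whose components have at most $k$ vertices, so $f$ is superadditive. Thus every nonempty $U\subseteq V(G)$ satisfies
\begin{equation}\label{local}
e^+(U)>f(n)-f(n-|U|)\ge f(|U|).
\end{equation}
Clearly $n>k$. Let $r\equiv n\pmod k$ with $1\le r\le k$. Then $n\ge k+r$, and~\eqref{local} gives $\delta(G)\ge r$.

Let $j\le t$ be the sizes of the colour classes of $T$. Except in Case~1.1 we take $\zeta=10^{-6}$. Once $\zeta$ is chosen, we fix a limb $T_1$ at a vertex $x$ with between $\rho k$ and $3\rho k$ vertices. In each case we assume that no earlier case holds along any subsequence.

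\subsection{Case 1: an unbalanced bipartite subgraph}

Assume that $G$ contains a near-copy of $K_{k/2,(1+\mu)k}$ with sides $X_0,Y_0$, where either $0<\mu\le1$ is fixed (Case~1.1), or $\mu=0$ and $n=(3/2+o(1))k$ (Case~1.2). In Case~1.1 take $\zeta=10^{-6}\mu$.

We have $j\ge(1/2-o(1))k$, as otherwise $T$ embeds greedily. So either colour class can serve as $B$. Let $X\supseteq X_0$ be the set of vertices with at least $\zeta k$ neighbours in $Y_0$. If $|X|\ge j$, then adding $o(k)$ vertices of $X$ to $X_0$ gives a frame with $s\le0$, contradicting Lemma~\ref{complete}. So $|X|\le j-1$. For either labelling we obtain a frame with $Q=X$, $Q_0=X_0$ and $P=P_0=Y_0\setminus X$, and
\begin{equation}\label{short}
s\le t-|X|\le k-2|X|.
\end{equation}

\subsubsection{Case 1.1: $\mu>0$}

Set $\sigma=\lceil k/2\rceil-|X|\ge1$, so that $s\le2\sigma$. Repeatedly delete vertices of degree at most $(k-1)/2$ from $G$. By~\eqref{local}, fewer than $k$ vertices are deleted. Let $G_1$ be the remaining graph, and let $Y_1=P_0\cap V(G_1)$. Then $|Y_1|\ge(\mu-o(1))k$.

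From each $y\in Y_1$, direct $\sigma$ arcs to neighbours in $G_1-X$. Each vertex lies on at most $2\zeta k$ arcs, and the arcs cover at least $\sigma|Y_1|/2\ge\mu ks/5$ edges. By Lemma~\ref{detour}(a), $T_1$ has $o(k)$ leaves.

Take a maximal family of disjoint detours $yzy'$ formed by two arcs into $z$. By Lemma~\ref{detour}(b), it has fewer than $12\sigma$ vertices. Deleting them leaves at least $\sigma|Y_1|/2$ arcs, all with distinct heads. So we can fix $\mu k/3$ arcs with distinct tails and distinct heads.

The graph induced by $(V(G_1)\setminus X)\cup X_0\cup P_0$ has minimum degree at least $k/3$. Embed $T_1$ greedily in it, downwards from $x$, with $x$ in $P_0$ or $X_0$ according to its class. Whenever a vertex $u$ is mapped to $X_0$, and $u$ and its child each have exactly one child, map the child and grandchild of $u$ onto an unused fixed arc. This is possible, as each vertex of $X_0$ is adjacent to all but $o(k)$ tails, and at most $6\rho k$ fixed arcs meet used vertices.

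This embedding uses at most $|T_1|/3+o(k)$ vertices of $X$, while $|B\cap T_1|\ge|T_1|/2-o(k)$. So it saves $\Omega(k)$ vertices, contradicting Lemma~\ref{complete}.

\subsubsection{Case 1.2: $\mu=0$ and $n=(3/2+o(1))k$}

Set $\sigma=(k-1)/2-|X|\ge0$ and $h(a)=an-a(a+1)/2$. Exactly $h(|X|)$ pairs of vertices meet $X$. We have
\[
h\Big(\frac{k-1}2\Big)=\frac{(k-1)n}2-\frac{k^2-1}8=h(|X|)+(1+o(1))\sigma k.
\]
If $k$ is odd, the left side is at most $f(n)$. If $k$ is even, it is at most $f(n)+1/8$, and $\sigma\ge1/2$. In both cases $e(G)>f(n)\ge h(|X|)+\sigma k/2$.

Enlarge $P$ to the set of all vertices outside $X$ that are adjacent to at least three quarters of $X_0$. The graph $G-X$ has maximum degree at most $2\zeta k$, and each vertex outside $P\cup X$ misses at least $k/10$ edges to $X$. So the set $J$ of edges inside $P$ satisfies $|J|>\sigma k/2$.

If $\sigma=0$, then $s=1$. Mapping a pendant edge of $T$, with its leaf in $B$, onto an edge of $J$ saves one vertex. This contradicts Lemma~\ref{complete}.

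If $\sigma>0$, then~\eqref{short} gives $s\le2\sigma+1\le4\sigma$, so $|J|>ks/8$. By Lemma~\ref{detour}(a), $T_1$ has $o(k)$ leaves. Now $J$ contains a matching of $4s$ edges. Joining these in pairs through distinct common neighbours in $X_0$ gives $2s$ disjoint detours, contradicting Lemma~\ref{detour}(b).

\subsection{The outside of a frame}\label{sec:out}

In Cases 2 and 3 we will have a frame with $|Q_0|=(1-o(1))k$ in which each vertex outside $P\cup Q$ has at most $(2\zeta+o(1))k$ neighbours in $P\cup Q$. Moreover, $T_1$ will have either $o(k)$ leaves or $\Omega(k)$ leaves in $B$.

Repeatedly delete vertices of degree below $3\rho k$ from $G-(P\cup Q)$. Let $D$ be the sequence of deleted vertices, and let $G_{\rm out}$ be the remaining graph, which may be empty. The first $p$ vertices of $D$ meet at most $2.2\zeta kp$ edges. So~\eqref{local} gives $|D|\le5\zeta k$. We claim that
\begin{equation}\label{stray}
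\text{at most $ks/1000$ edges join $D$ to strong vertices.}
\end{equation}
The set $J$ of these edges has $\Delta(J)\le5\zeta k$. If $T_1$ has $\Omega(k)$ leaves in $B$, then~\eqref{stray} follows from Lemma~\ref{detour}(a). Otherwise, by Lemma~\ref{detour}(b), a maximal family of disjoint detours $yzy'$ with $z\in D$ has fewer than $6s$ vertices. So $|J|\le6s\Delta(J)+|D|\le35\zeta ks$, as required.

A vertex of $P$ that is not strong misses at least $k/5$ edges to $Q$, and $k/10>|D|$. So in the counts below, the edges between $D$ and non-strong vertices are offset by missing edges, even if each missing edge is shared between its two ends.

\subsection{Case 2: a near-copy of $K_{k,k}$}

Let $P_0,Q_0$ be its sides, and let $B$ be the larger colour class. Let $Q$ consist of the vertices outside $P_0$ with at least $\zeta k$ neighbours in $P_0$. Let $P$ consist of the vertices outside $Q$ with at least $\zeta k$ neighbours in $Q_0$. As in Case~1, Lemma~\ref{complete} gives $|P|,|Q|\le t-1=k-j$. So $j=o(k)$, and $T_1$ has $\Omega(k)$ leaves in $B$.

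Set $\sigma=2k-|P|-|Q|=o(k)$. Both $(P,Q)$ and $(Q,P)$ are frames, with shortfall at most $\sigma$. Since $\sigma\ge2j\ge2k/\Delta$ and $\Delta=o(\sqrt k)$, we have
\begin{equation}\label{sigma}
k=o(\sigma^2)\quad\text{and}\quad\sigma\Delta=o(\sigma^2).
\end{equation}

Suppose $u\in P\cup Q$ has $d$ neighbours that lie in $G_{\rm out}$ or on its own side. Use the frame in which $u$ is a permitted image of $x$. Give each component $F$ of $T_1-x$ the weight $|F\cap B|-|F\cap A|$. There are at most $\Delta$ components, and their total weight is at least $\rho k/2$.

Map $x$ to $u$. Map the roots of the $d$ heaviest components (or of all, if there are fewer) to those neighbours of $u$. Continue these components greedily in $G_{\rm out}$, or between $P_0$ and $Q_0$ with the sides exchanged. Embed the other components with $A$ in $P_0$ and $B$ in $Q_0$. This saves at least $\min\{1,d/\Delta\}\rho k/2$ vertices, so Lemma~\ref{complete} gives $d=O(\sigma\Delta/k)$.

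By~\eqref{sigma}, only $o(\sigma^2)$ edges lie inside $P$, inside $Q$, or between $P\cup Q$ and $G_{\rm out}$. So, apart from the edges between $D$ and strong vertices of either frame, $P\cup Q$ meets at most $(k-\sigma/2)^2+o(\sigma^2)$ edges.

If $|D|\ge\sigma$, let $U$ consist of $P\cup Q$ and the first $\sigma$ vertices of $D$. Applying~\eqref{stray} to both frames,
\[
e^+(U)\le(k-\sigma/2)^2+o(\sigma^2)+k\sigma/500+3\rho k\sigma<k^2-k=f(|U|).
\]
If $|D|<\sigma$, let $U=P\cup Q\cup D$. Then $e^+(U)\le(k-\sigma/2)^2+o(\sigma^2)+3\zeta k|D|$, while
\[
f(|U|)\ge f(2k-\sigma)+(k-\sigma)|D|\ge(k-\sigma/2)^2+\sigma^2/4-k+(k-\sigma)|D|.
\]
By~\eqref{sigma}, both alternatives contradict~\eqref{local}.

\subsection{Case 3: a near-copy of $K_k$}

Let $d^*$ be the largest minimum degree of a subgraph of $G$, so that $d^*\ge(1-o(1))k$. Apply Theorem~\ref{stab} to a subgraph of minimum degree $d^*$. As Cases 1 and 2 are excluded, we find a near-copy of $K_k$ whose vertex set $K_0$ consists of vertices of degree at least $d^*$ in $G$.

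Let $K\supseteq K_0$ be the set of vertices with at least $\zeta k$ neighbours in $K_0$. As before, Lemma~\ref{complete} gives $|K|\le k$. So $P=Q=K$ and $P_0=Q_0=K_0$ form a frame. If $T_1$ has $\Omega(k)$ leaves, label the classes so that $\Omega(k)$ of them are in $B$.

Write $|K|=k-a$, so that $s=a+1$. If $a=0$, then by~\eqref{local} some edge leaves $K$. Mapping a pendant edge of $T$ onto it contradicts Lemma~\ref{complete}. So $1\le a=o(k)$ and $s\le2a$.

Suppose $u\in K$ has $d$ neighbours in $G_{\rm out}$. As in Case~2, map $x$ to $u$ and send the $d$ largest components of $T_1-x$ to $G_{\rm out}$. Lemma~\ref{complete} gives $d\le4a\Delta/(\rho k)$. Hence there are $O(a\Delta)$ edges between $K$ and $G_{\rm out}$, and there are none unless $a\ge\rho k/(4\Delta)$. Since $\Delta=o(\sqrt k)$, their number is $o(a^2)$.

All vertices of $K_0$ are strong. Summing their degrees and using~\eqref{stray}, we get
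\[
d^*\le k-a-1+\frac{o(a^2)+ka/500}{|K_0|}\le k-1-0.9a .
\]

Extend $K$ to a set $U$ of $k$ vertices. First add vertices of $D$ in their order. If $D$ is exhausted, repeatedly add a vertex of minimum degree in the graph induced by the vertices not yet chosen. This is possible as $n>k$, and each such vertex meets at most $d^*$ new edges.

If $|D|\ge a$, then $e^+(U)\le\binom{k-a}2+o(a^2)+ka/500+3\rho ka$. If $|D|<a$, we count all edges at $D$ with the vertices of $D$, at most $3\zeta k$ for each. In both cases,
\[
e^+(U)\le\binom{k-a}2+o(a^2)+a(k-1-0.9a)\le\binom k2-0.4a^2+o(a^2)<f(k),
\]
contradicting~\eqref{local}.

\subsection{Case 4: none of the above}

By Theorem~\ref{stab}, no subgraph of $G$ has average degree at least $(1-o(1))k$. In particular, $G$ has no full pair. Write $\df(H)=k|H|-2e(H)$. Then $\df(G)=\Omega(kn)$, whereas $e(G)>f(n)$ gives $\df(G)<r(k-r)+n$. So $n=O(k)$ and $r=\Omega(k)$.

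Apply Lemma~\ref{cover}(ii) with $\eps\to0$ slowly, and discard the $o(k)$ vertices that lose more than $o(k)$ edges. We obtain a subgraph $H$ on $n-o(k)$ vertices with
\begin{equation}\label{defH}
\delta(H)\ge r-o(k)\qquad\text{and}\qquad\Omega(k^2)=\df(H)\le r(k-r)+o(k^2).
\end{equation}
We also obtain an integer $k'=(1+o(1))k$ and, for each vertex $v$, sets $X_v\subseteq Y_v$ with $|X_v|+|Y_v|\le k'$, such that $N(w)\subseteq X_v$ for all $w\in N^2(v)\setminus Y_v$. From now on, neighbourhoods refer to $H$.

\subsubsection{Case 4.1: $|N^2(v)|\le k'$ for all $v$}

For $m=pk'+p'$ with $0\le p'<k'$, let $g(m)=pk'^2+p'^2$. We claim that a bipartite graph with $m$ vertices on each side, in which all sets $N^2(v)$ have size at most $k'$, has at most $g(m)$ edges.

This is clear if $m\le k'$. Otherwise, take $v$ of maximum degree $d$, and note that $d\le k'$. Choose sets $U\supseteq N^2(v)$ and $U'\supseteq N(v)$ of size $k'$ on opposite sides. Every edge meeting $N(v)$ also meets $U$, so
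\begin{equation}\label{remove}
e^+(U\cup U')\le\sum_{u\in U}d(u)+(k'-d)d\le k'^2-(k'-d)^2 .
\end{equation}
Deleting $U\cup U'$, the claim follows by induction.

Apply this to the bipartite double cover of $H$. It has $|H|>k'$ vertices on each side, and by~\eqref{defH} it has $2e(H)\ge g(|H|)-o(k^2)$ edges. So in the first step, $e^+(U\cup U')\ge k'^2-o(k^2)$ for every choice of $U$ and $U'$. By~\eqref{remove}, $d=(1-o(1))k$, and all but $o(k)$ vertices of $U$ have degree $(1-o(1))k$.

Since $\df(H)=\Omega(k^2)$, there are $\Omega(k)$ vertices of degree at most $(1-\Omega(1))k$. No choice of $U$ contains $\Omega(k)$ of them, so $|N^2(v)|=(1-o(1))k$. Each $u\in N^2(v)$ has a common neighbour $w$ with $v$, and $N(u)\cup N(v)\subseteq N^2(w)$. Hence $|N(u)\setminus N(v)|=o(k)$. So $N^2(v)$ and $N(v)$ form a full pair, a contradiction.

\subsubsection{Case 4.2: $|N^2(v)|>k'$ for some $v$}

Call a vertex \emph{thin} if it lies in $N^2(v)\setminus Y_v$ for some $v$. Thin vertices have degree at most $k'/2$. Delete them one at a time, and let $V'$ denote the set of remaining vertices. Once all are deleted, $|N^2(v)\cap V'|\le k'$ for every $v$. Stop at the last moment at which some $v$ has $|N^2(v)\cap V'|>k'$, and fix this $v$. Then
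\begin{equation}\label{last}
|N^2(u)\cap V'|\le k'+1\quad\text{for all }u,
\end{equation}
and so $\Delta(H[V'])\le k'+1$.

Let $W=(N^2(v)\cap V')\setminus Y_v$ and $a=|X_v|\le k'/2$. Then $|W|>k'-|Y_v|\ge a$. The vertices of $W$ have all their neighbours in $X_v$, so $a\ge r-o(k)$. Let $Z$ be the set of deleted vertices, and let $d'(z)$ be the degree of $z\in Z$ at the time of its deletion. We have
\[
\df(H)=\sum_{u\in W}\big(k-d_{H[V']}(u)\big)+\sum_{u\in V'\setminus W}\big(k-d_{H[V']}(u)\big)+\sum_{z\in Z}\big(k-2d'(z)\big).
\]
The first sum is at least $|W|(k-a)\ge a(k-a)\ge r(k-r)-o(k^2)$. Each term of the other two sums is at least $-o(k)$. Comparing with~\eqref{defH}, we see that $a=r+o(k)$, that $|W|=a+o(k)$, and that the last two sums are $o(k^2)$. In particular, there is a set $F$ consisting of all but $o(k)$ vertices of $V'\setminus W$, all of which have degree $(1-o(1))k$ in $H[V']$.

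Suppose some $u\in F$ has no neighbour in $W$. Then all but $o(k)$ of its neighbours in $V'$ lie in $F$. By~\eqref{last}, the sets $N(u)\cap V'$ and $N^2(u)\cap V'$ form a full pair, which is impossible. So $F\subseteq N(W)\subseteq X_v$, and
\[
k'<|V'|\le|F|+|W|+o(k)\le2a+o(k).
\]
Hence $a$, $r$, $|F|$ and $|W|$ all equal $k/2+o(k)$. Also $|X_v\setminus F|=o(k)$, and all but $o(k^2)$ edges between $F$ and $W$ are present.

Finally, $e^+(Z)=\sum_{z\in Z}d'(z)=k|Z|/2-o(k^2)$, while the vertices of $Z$ have degree at most $k'/2$. So $Z$ spans $o(k^2)$ edges. It also sends only $o(k^2)$ edges to $W$, because $N(W)\subseteq X_v$ and $|X_v\setminus F|=o(k)$. Therefore all but $o(k^2)$ edges between $Z$ and $F$ are present.

So $F$ and $W\cup Z$ span a near-copy of $K_{k/2,n-k/2}$. Since $n\ge k+r=(3/2-o(1))k$, we are in Case~1. This contradiction completes the proof of Theorem~\ref{main}.\qed

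\end{document}
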